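\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\go{G^{(0)}}
\newcommand\ho{H^{(0)}}
\newcommand\cs{\ensuremath{C^{*}}}
\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathsf X}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\inv}{^{-1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand\set[1]{\{\,#1\,\}}
\allowdisplaybreaks

\begin{document}
\title[Semidirect products without invariant Haar systems]
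{Groupoid semidirect product Fell bundles without invariant Haar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full and reduced \cs-algebras of a groupoid, or of a Fell bundle over it, do not depend on the Haar system up to isomorphism. We deduce that the \cs-algebra of every semidirect-product Fell bundle is a twisted crossed product, with no invariance assumption on the Haar systems, and we show by example that the twist cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

The \cs-algebra of a semidirect product of locally compact groups is a crossed product. Kaliszewski, Muhly, Quigg, and Williams extended this classical fact to groups acting on Fell bundles \cite{kmqw}, and Hall, Kaliszewski, Quigg, and Williams to a groupoid $G$ acting by isomorphisms on a Fell bundle $\AA$ over a second groupoid $H$. The latter authors form a Fell bundle $S(\AA,G)$ over the semidirect product $S(H,G)$, and prove in \cite[Theorem~7.3]{hkqw} that
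\[
\cs(S(H,G),S(\AA,G))\cong \cs(H,\AA)\rtimes_\alpha G,
\]
provided that the Haar system of $H$ is $G$-invariant.

Invariance is a strong requirement. If $G$ is a group of homeomorphisms of a space $X$ and $H=X\times X$, it asks for an invariant Radon measure on $X$ with full support, and there is often none. In general $G$ may move a Haar system to one that is singular to it, so no Radon--Nikodym derivative is available to correct the formula for $\alpha$. This leads to an older problem. Two Haar systems on a groupoid give Morita equivalent \cs-algebras \cite[Theorem~2.8]{mrw}, but as far as we know it has remained open whether they give isomorphic ones.

Here we show that they always do. Using this, we prove our main result: for an arbitrary action by isomorphisms and arbitrary Haar systems, there is a continuous Busby--Smith twisted action $(\alpha,w)$ such that
\[
\cs(S(H,G),S(\AA,G))\cong \cs(H,\AA)\rtimes_{\alpha,w} G,
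\]
and likewise for the reduced algebras. One would like to take $w=1$, that is, simply to delete the invariance hypothesis from the theorem of \cite{hkqw}. We show that the resulting statement is false.

Section~\ref{sec:prelim} lists the known results that we use. In Section~\ref{sec:haar} we prove independence of the Haar system (Theorem~\ref{thm-module} and Corollary~\ref{cor-haar}). Section~\ref{sec:twisted} gives a criterion for a Fell bundle to come from a twisted action, and in Section~\ref{sec:sd} we verify it for a Fell bundle over $G$ built from the semidirect product. The main result is Theorem~\ref{thm-main} in Section~\ref{sec:main}.

In Section~\ref{sec:example} we construct an action of a groupoid $G$ on a compact principal groupoid $H$ such that the $C_0(\go)$-algebra $\cs(H)$ carries no untwisted action of $G$ at all (Theorem~\ref{thm-example}).

Independence of the Haar system was known for transitive groupoids \cite[Theorem~3.1]{mrw}. Buneci \cite{buneci} obtained it for locally transitive groupoids, and for principal proper groupoids whose associated Hilbert bundles have continuous bases.

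The closest result to Theorem~\ref{thm-main} that does not assume invariance is due to Buss and Meyer \cite[\S6]{bm}. For any groupoid fibration, they write the full algebra as the \cs-algebra of a Fell bundle over the base, which they regard as an action by Morita equivalences. The bundle $\BB$ in Section~\ref{sec:sd} is an instance of their construction, and \eqref{eq-bm} is an instance of their theorem; we include a short proof. By the stabilization theorem of \cite{iksw}, the algebra of any Fell bundle is \emph{stably} isomorphic to a crossed product. What we add is that no stabilization is needed: the Morita equivalences are implemented by a continuous family of isomorphisms between the fibres of $\cs(H,\AA)$ itself. A different extension of the semidirect-product construction, to Zappa--Sz\'ep products in the \'etale setting, is given by Duwenig and Li \cite{dl}. There counting measures are available, and the present difficulty does not arise.

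\section{Preliminaries}\label{sec:prelim}

All groupoids are second countable, locally compact, and Hausdorff, and Haar systems are continuous with full support. Banach bundles are upper semicontinuous. Fell bundles are separable and saturated, as in \cite{mw} and \cite{hkqw}. The fibres of bundles $\AA,\BB,\EE$ are written $A(h),B(x),E(u)$.

\subsection{Banach Bundles}\label{sec:bb}
We use the following facts from \cite[Appendix~A]{mw}, often without comment. Compactly supported continuous sections extend from closed subsets. A subspace of $\Gamma_c(T,\BB)$ that is fibrewise dense and stable under $C_c(T)$ is dense in the inductive limit topology; indeed, it approximates each section uniformly with supports in a fixed compact set. With the Stone--Weierstrass theorem, this shows that elementary tensors span a dense space of sections of a pull-back. A uniformly bounded, fibrewise linear or bilinear bundle map is continuous as soon as it is continuous along a fibrewise dense space of continuous sections. In particular, such a space of sections determines the topology.

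\subsection{Fell Bundle \cs-Algebras}
Let $\AA$ be a Fell bundle over $H$. For a Haar system $\lambda$ on $H$ and $f,g\in\Gamma_c(H,\AA)$, put
\[
f*_\lambda g(h)=\int_H f(k)g(k\inv h)\,d\lambda^{r(h)}(k),\qquad f^*(h)=f(h\inv)^*.
\]
The universal completion of this $*$-algebra is $\cs(H,\AA;\lambda)$. Its norm is at most the $I$-norm, which is the larger of $\sup_v\int\|f\|\,d\lambda^v$ and $\sup_v\int\|f^*\|\,d\lambda^v$. Let $L^2(\lambda)$ be the Hilbert $\Gamma_0(\ho,\AA)$-module obtained by completing $\Gamma_c(H,\AA)$ for the inner product $(f^**_\lambda g)|_{\ho}$. Left convolution on $L^2(\lambda)$ is the regular representation. It defines the reduced seminorm $\|\cdot\|_r$ on $\cs(H,\AA;\lambda)$, and its image is $C_r^*(H,\AA;\lambda)$. We omit $\lambda$ when it is understood.

If $\mu$ is a second Haar system, then Fubini's theorem and left invariance give
\begin{equation}\label{eq-assoc}
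(f*_\lambda g)*_\mu k=f*_\lambda(g*_\mu k).
\end{equation}
We need four known results.

\begin{enumerate}[(F1)]
\item \cite[Proposition~5.1]{mw} There is a net $(e_i)$ in $\Gamma_c(H,\AA)$ such that $e_i*_\lambda f\to f$ and $f*_\lambda e_i\to f$ in the inductive limit topology for all $f$.

\item \cite[Theorem~4.13]{mw} Let $L$ be a homomorphism of $\Gamma_c(H,\AA)$ into the linear operators on a dense subspace $\HH_0$ of a separable Hilbert space. Suppose that $(L(f)\xi\mid\eta)=(\xi\mid L(f^*)\eta)$ for $\xi,\eta\in\HH_0$, that this is continuous in $f$ for the inductive limit topology, and that the vectors $L(f)\xi$ have dense span. Then $L$ extends to a representation of $\cs(H,\AA)$.

\item \cite[Theorem~6.4]{mw}, applied to $\AA$ as an equivalence with itself. The space $\Gamma_c(H,\AA)$ completes to a $\cs(H,\AA;\lambda)$--$\cs(H,\AA;\mu)$ imprimitivity bimodule $\X(\lambda,\mu)$. The left action is by $*_\lambda$, the right action is by $*_\mu$, and the left and right inner products are $f*_\mu g^*$ and $f^**_\lambda g$.

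\item \cite[Lemma~7.1]{hkqw} Let $\rho:H\to T$ be a \emph{groupoid bundle}, that is, a continuous open surjection onto a locally compact Hausdorff space whose fibres $H_t$ are subgroupoids. Then $\cs(H,\AA)$ is a $C_0(T)$-algebra, and restriction identifies its fibre at $t$ with $\cs(H_t,\AA)$.
\end{enumerate}

\subsection{Actions by Isomorphisms}
Following \cite{hkqw}, a groupoid $G$ acts on $H$ \emph{by isomorphisms} if it acts continuously on the space $H$, the moment map $\rho:H\to\go$ is a groupoid bundle, and each $x\in G$ acts as a groupoid isomorphism $H_{s(x)}\to H_{r(x)}$. An action on $\AA$ by isomorphisms is a continuous action covering such an action, in which each $x$ acts as a Fell-bundle isomorphism. The semidirect product is
\[
S(H,G)=\set{(h,x)\in H\times G:\rho(h)=r(x)},\qquad (h,x)(k,y)=(h(x\cdot k),xy),
\]
with unit space $\ho$, where $r(h,x)=r(h)$ and $s(h,x)=x\inv\cdot s(h)$. The Fell bundle $S(\AA,G)$ has fibre $A(h)\times\{x\}$ over $(h,x)$, and
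\[
(a,x)(b,y)=(a(x\cdot b),xy),\qquad (a,x)^*=(x\inv\cdot a^*,x\inv).
\]

\section{Change of Haar System}\label{sec:haar}

Let $\AA$ be a Fell bundle over $H$, and let $\lambda$ and $\mu$ be Haar systems on $H$. The proof of the next theorem uses a rapidly decreasing generating sequence and a polar decomposition, as does the Mingo--Phillips proof of Kasparov's stabilization theorem (see \cite[Chapter~6]{lance}). The new point is that a single sequence embeds two different modules onto the same submodule of the standard module.

\begin{thm}\label{thm-module}
As a right Hilbert module, $\X(\lambda,\mu)$ is isomorphic to $\cs(H,\AA;\mu)$. As a left Hilbert module, it is isomorphic to $\cs(H,\AA;\lambda)$.
\end{thm}

\begin{proof}
The map $f\mapsto f^*$ identifies $\X(\mu,\lambda)$ with the dual of $\X(\lambda,\mu)$, so it is enough to prove the first assertion. Put $B=\cs(H,\AA;\mu)$. For $\nu\in\{\lambda,\mu\}$ let $\X_\nu$ be the right Hilbert $B$-module $\X(\nu,\mu)$. Its inner product is $f^**_\nu g$, and $\X_\mu=B$. Let $\|\cdot\|_I$ be the $I$-norm of the Haar system $\lambda+\mu$. Then
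\begin{equation}\label{eq-I}
\|f*_\nu g\|_B\le\|f*_\nu g\|_I\le\|f\|_I\|g\|_I,\qquad \|f\|_{\X_\nu}\le\|f\|_I.
\end{equation}

By separability there is a sequence $(f_n)$ whose span is $\|\cdot\|_I$-dense in $\Gamma_c(H,\AA)$. By (F1) we can choose $e_k^\nu\in\Gamma_c(H,\AA)$ with $\|f_n^**_\nu e_k^\nu-f_n^*\|_I<1/k$ for $n\le k$. For fixed $n$ these norms tend to zero as $k\to\infty$, so they are bounded. We keep the $e_k^\nu$ and multiply each $f_n$ by a small positive constant, so that
\begin{equation}\label{eq-small}
\|f_n\|_I\le2^{-n}\quad\text{and}\quad\|f_n^**_\nu e_k^\nu-f_n^*\|_I\le 2^{-n}\quad\text{for all $n,k,\nu$.}
\end{equation}

Define $T_\nu:\X_\nu\to\ell^2(B)$ by $T_\nu\xi=(\langle f_n,\xi\rangle)_n$. This is a norm-convergent sum of adjointable operators, and $T_\nu^*(b_n)=\sum_n f_n\cdot b_n$. Thus $T_\nu^*$ has dense range. The ranges of $T_\nu^*$ and $T_\nu^*T_\nu$ have the same closure \cite[Proposition~3.7]{lance}, so $|T_\nu|$ has dense range too. Therefore $|T_\nu|\xi\mapsto T_\nu\xi$ extends to a Hilbert-module isomorphism of $\X_\nu$ onto the closure $M_\nu$ of the range of $T_\nu$.

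It remains to show that $M_\lambda=M_\mu$. For $g\in\Gamma_c(H,\AA)$, equation \eqref{eq-assoc} gives
\[
T_\lambda(e_k^\lambda*_\mu g)-T_\mu g=\bigl((f_n^**_\lambda e_k^\lambda-f_n^*)*_\mu g\bigr)_n.
\]
By \eqref{eq-I} and \eqref{eq-small}, the $n$th entry has norm at most $2^{-n}\|g\|_I$ and tends to zero as $k\to\infty$. Hence $T_\mu g\in M_\lambda$. In the same way $T_\mu(e_k^\mu*_\lambda g)\to T_\lambda g$, so $T_\lambda g\in M_\mu$.
\end{proof}

\begin{cor}\label{cor-haar}
There is an isomorphism $\theta:\cs(H,\AA;\lambda)\to\cs(H,\AA;\mu)$ that descends to an isomorphism $C_r^*(H,\AA;\lambda)\to C_r^*(H,\AA;\mu)$. If $H\to T$ is a groupoid bundle, then $\theta$ is $C_0(T)$-linear.
\end{cor}

\begin{proof}
Let $V:\X(\lambda,\mu)\to B=\cs(H,\AA;\mu)$ be an isomorphism of right Hilbert modules. The algebras of compact operators on these modules are $\cs(H,\AA;\lambda)$ and $B$, so $\theta=\Ad V$ is an isomorphism between them. It is $C_0(T)$-linear because the left and right actions of $C_0(T)$ on $\X(\lambda,\mu)$ agree.

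By \eqref{eq-assoc} and (F1), the map $f\otimes g\mapsto f*_\mu g$ is a unitary from $\X(\lambda,\mu)\otimes_BL^2(\mu)$ onto $L^2(\lambda)$ that intertwines the left actions. So the regular representation for $\lambda$ is equivalent to the composition of $\theta$ with the regular representation for $\mu$. Thus $\theta$ preserves $\|\cdot\|_r$.
\end{proof}

Since $\theta$ sends the left inner product of $\xi$ with itself to $(V\xi)(V\xi)^*$, while the right inner product is $(V\xi)^*(V\xi)$, we also obtain
\begin{equation}\label{eq-red}
\|{}_{\mathrm{left}}\langle\xi,\xi\rangle\|_r=\|\langle\xi,\xi\rangle_{\mathrm{right}}\|_r\quad\text{for $\xi\in\X(\lambda,\mu)$.}
\end{equation}

\section{Twisted Actions}\label{sec:twisted}

We use the groupoid form of the twisted actions of Busby and Smith \cite{bs}; compare \cite{bmz} and \cite[Definition~4.6]{bkms}.

\begin{definition}
Let $\EE$ be a \cs-bundle over $\go$ and let $D=\Gamma_0(\go,\EE)$. A \emph{twisted action} of $G$ on $D$ consists of isomorphisms $\alpha_x:E(s(x))\to E(r(x))$ for $x\in G$ and unitaries $w(x,y)\in M(E(r(x)))$ for $(x,y)\in G^{(2)}$ such that
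\begin{enumerate}[(a)]
\item $\alpha_u=\operatorname{id}$ for $u\in\go$, and $w(x,y)=1$ if $x$ or $y$ is a unit;
\item $\alpha_x\alpha_y=\Ad w(x,y)\circ\alpha_{xy}$ and $\alpha_x(w(y,z))w(x,yz)=w(x,y)w(xy,z)$;
\item $\alpha_x(a)$, $aw(x,y)$, and $w(x,y)a$ are jointly continuous in $x$, $y$, and $a\in\EE$.
\end{enumerate}
An \emph{action} is a twisted action with $w=1$.
\end{definition}

The Fell bundle of $(\alpha,w)$ is $r^*\EE$ with the operations
\[
(a,x)(b,y)=(a\alpha_x(b)w(x,y),xy),\qquad (a,x)^*=(w(x\inv,x)^*\alpha_{x\inv}(a^*),x\inv).
\]
Its full and reduced \cs-algebras are the crossed products $D\rtimes_{\alpha,w}G$ and $D\rtimes_{\alpha,w,r}G$.

The following criterion is familiar for groups \cite{exel,bmz}. We give a proof in order to check continuity in our setting.

\begin{lemma}\label{lem-twist}
Let $\BB$ be a Fell bundle over $G$ and let $\EE=\BB|_{\go}$. Suppose that $U:r^*\EE\to\BB$ is a Banach-bundle isomorphism and that each $U_x:E(r(x))\to B(x)$ is an isomorphism of left Hilbert modules. Then $\BB$ is isomorphic to the Fell bundle of a twisted action on $\Gamma_0(\go,\EE)$, by an isomorphism that is the identity on $\EE$. If $G$ is a discrete free group, we can take $w=1$.
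\end{lemma}

\begin{proof}
Represent each $E(u)$ faithfully and nondegenerately on a Hilbert space $\HH'_u$, and put $\HH_u=\bigoplus_{r(y)=u}B(y)\otimes_{E(s(y))}\HH'_{s(y)}$. Left multiplication realizes $B(x)$ isometrically as a space of operators $\HH_{s(x)}\to\HH_{r(x)}$ whose ranges have dense span. This realization respects products and adjoints. Since $U_x(a)U_x(b)^*=ab^*$, the rule $a^*\xi\mapsto U_x(a)^*\xi$ defines a unitary $\HH_{r(x)}\to\HH_{s(x)}$. Its adjoint $v_x$ satisfies $U_x(a)=av_x$.

We claim that $(b,x)\mapsto bv_x$ and $(b,x)\mapsto bv_x^*$ take values in $\BB$ and are continuous where they are defined. Both maps are fibrewise isometric. By saturation it is enough to test them on elements of $B(y)$ of the form $F(y)a(r(x))$ and $F(yx\inv)F'(x)$ respectively, where $F,F'$ are continuous sections of $\BB$ and $a$ is a continuous section of $\EE$. The images are $F(y)U_x(a(r(x)))$ and $F(yx\inv)U_x\inv(F'(x))$, which are continuous in $(x,y)$. This proves the claim. Taking adjoints gives the same statement for $v_xb$ and $v_x^*b$.

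These properties persist when $v_x$ is replaced by $v_{r(x)}^*v_x$, so we may assume that $v_u=1$ for all units $u$. If $G$ is a free group, they also persist when we keep $v_x$ on the free generators and extend multiplicatively. Now put
\[
\alpha_x(a)=v_xav_x^*,\qquad w(x,y)=v_xv_yv_{xy}^*.
\]
By the claim, $\alpha_x$ is an isomorphism of $E(s(x))$ onto $E(r(x))$, the unitary $w(x,y)$ is a multiplier of $E(r(x))$, and (c) holds. Conditions (a) and (b) are immediate. Finally, $(a,x)\mapsto av_x$ is a Fell-bundle isomorphism, with continuous inverse $b\mapsto(bv_x^*,x)$.
\end{proof}

\section{Semidirect Products}\label{sec:sd}

In this section and the next, $G$ acts by isomorphisms on a Fell bundle $\AA$ over $H$, and $\lambda_G$ and $\lambda$ are arbitrary Haar systems on $G$ and $H$. We write $S=S(H,G)$ and $\cS=S(\AA,G)$, and regard sections of $\cS$ as functions with $f(h,x)\in A(h)$. By (F4), $\cs(H,\AA)=\Gamma_0(\go,\EE)$ for a \cs-bundle with fibres $E(u)=\cs(H_u,\AA;\lambda)$.

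For $x\in G$ let $x\lambda$ be the Haar system on $H_{r(x)}$ obtained by transporting $\lambda$ from $H_{s(x)}$. Thus $(x\lambda)^v$ is the image of $\lambda^{x\inv\cdot v}$ under $h\mapsto x\cdot h$. It depends continuously on $(v,x)$. Invariance of $\lambda$ would mean that $x\lambda=\lambda$ on $H_{r(x)}$ for all $x$. As in \cite[Theorem~5.1]{bm},
\begin{equation}\label{eq-haarS}
\int_S\phi\,d\lambda_S^v=\int_G\int_H\phi(h,x)\,d(x\lambda)^v(h)\,d\lambda_G^{\rho(v)}(x)
\end{equation}
defines a Haar system on $S$. Indeed, continuity and full support are inherited from $\lambda$ and $\lambda_G$, and left invariance holds because $h\mapsto k(y\cdot h)$ carries $(x\lambda)^{y\inv\cdot s(k)}$ to $((yx)\lambda)^{r(k)}$.

For $b\in\Gamma_c(H_{s(x)},\AA)$ put $\beta_x(b)(h)=x\cdot b(x\inv\cdot h)$. On the spaces $B_c(x)=\Gamma_c(H_{r(x)},\AA)\times\{x\}$ define
\[
(b,x)(c,y)=(b*_{x\lambda}\beta_x(c),xy),\qquad (b,x)^*=(\beta_{x\inv}(b^*),x\inv).
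\]
Since $\beta_x$ converts $*_{y\lambda}$ into $*_{(xy)\lambda}$, the product is associative by \eqref{eq-assoc}, and the involution reverses products. For $f\in\Gamma_c(S,\cS)$ let $\check f(x)=(f(\cdot,x),x)\in B_c(x)$. From \eqref{eq-haarS} we get
\begin{equation}\label{eq-check}
(f*g)^\vee(z)=\int_G\check f(x)\check g(x\inv z)\,d\lambda_G^{r(z)}(x),\qquad (f^*)^\vee(x)=\check f(x\inv)^*.
\end{equation}
The integrand is continuous for the supremum norm and has supports in a fixed compact set, so the integral may be taken in any of the norms used below.

Let $B(x)$ be the completion $\X(\lambda,x\lambda)$ of $B_c(x)$, formed over $H_{r(x)}$. The map $\beta_x$ identifies $E(s(x))$ with $\cs(H_{r(x)},\AA;x\lambda)$. So, by (F3), $B(x)$ is an $E(r(x))$--$E(s(x))$ imprimitivity bimodule, whose actions are given by the product above and whose inner products are $bc^*$ and $b^*c$. It follows that $\|b^*\|=\|b\|$ and that
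\[
\|bc\|^2=\|(b(cc^*))b^*\|\le\|b\|^2\|c\|^2\quad\text{for $b\in B_c(x)$, $c\in B_c(y)$.}
\]
Hence the operations extend to $\BB=\bigsqcup_xB(x)$.

\begin{prop}\label{prop-bundle}
There is a topology making $\BB$ a Fell bundle over $G$ such that every $\check f$ is continuous and $\BB|_{\go}=\EE$. This Fell bundle satisfies the hypothesis of Lemma~\ref{lem-twist}.
\end{prop}

\begin{proof}
We apply Theorem~\ref{thm-module} to all $x\in G$ at once. Let $\tilde H$ be the space $S$ with the groupoid structure $(h,x)(k,x)=(hk,x)$. It is a groupoid bundle over the space $G$, with fibre $H_{r(x)}$ at $x$. Let $\tilde\AA$ be the pull-back of $\AA$ to $\tilde H$, so that $\Gamma_c(\tilde H,\tilde\AA)=\Gamma_c(S,\cS)$ as vector spaces. There are two Haar systems on $\tilde H$:
\[
\tilde\lambda^{(v,x)}=\lambda^v\times\delta_x,\qquad\tilde\mu^{(v,x)}=(x\lambda)^v\times\delta_x.
\]
By (F4), $\cs(\tilde H,\tilde\AA;\tilde\lambda)$ is the section algebra of a \cs-bundle over $G$ with fibres $E(r(x))$. This bundle is $r^*\EE$, since the sections $x\mapsto\phi(x)a(r(x))$ with $\phi\in C_c(G)$ and $a\in\Gamma_c(H,\AA)$ are continuous in both.

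Theorem~\ref{thm-module} gives an isomorphism $V:\X(\tilde\lambda,\tilde\mu)\to\Gamma_0(G,r^*\EE)$ of left Hilbert modules. Evaluating inner products at $x$, we find
\[
(Vf)(x)\,(Vg)(x)^*=\check f(x)\check g(x)^*.
\]
So $\check f(x)\mapsto(Vf)(x)$ is well defined, preserves inner products, and has dense range. It extends to an isomorphism $B(x)\to E(r(x))$ of left Hilbert modules. Let $U_x$ be its inverse, and give $\BB$ the topology that makes $U:r^*\EE\to\BB$ a homeomorphism. Then the sections $\check f$ are continuous and fibrewise dense. Their restrictions to $\go$ are continuous sections of $\EE$, so $\BB|_{\go}=\EE$.

The involution is continuous by \eqref{eq-check}. For the product, we must check that $(x,y)\mapsto\check f(x)\check g(y)$ is continuous. The value of $\check f(x)\check g(y)$ at $h$ is a compactly supported continuous function of $(x,y,h)$. It is therefore a limit, in the inductive limit topology, of sums of functions $\phi(x,y)k(h,xy)$ with $\phi\in C_c(G^{(2)})$ and $k\in\Gamma_c(S,\cS)$. By \eqref{eq-I}, the norm of $B(z)$ is at most the $I$-norm for $\lambda+z\lambda$. Hence $\check f(x)\check g(y)$ is a uniform limit of sums of the continuous maps $\phi(x,y)\check k(xy)$.
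\end{proof}

\section{Crossed Products}\label{sec:main}

\begin{thm}\label{thm-main}
Let $G$ act by isomorphisms on a Fell bundle $\AA$ over $H$, and give $G$, $H$, and $S(H,G)$ arbitrary Haar systems.
\begin{enumerate}[\rm(a)]
\item There is a twisted action $(\alpha,w)$ of $G$ on the $C_0(\go)$-algebra $\cs(H,\AA)$ such that
\[
\cs(S(H,G),S(\AA,G))\cong\cs(H,\AA)\rtimes_{\alpha,w}G.
\]
\item This twisted action descends to $C_r^*(H,\AA)$, and
\[
C_r^*(S(H,G),S(\AA,G))\cong C_r^*(H,\AA)\rtimes_{\alpha,w,r}G.
\]
\item We can take $w=1$ if $G$ is a discrete free group, or if $H$ has some invariant Haar system, not necessarily the given one.
\end{enumerate}
\end{thm}

By Corollary~\ref{cor-haar} we may assume that $S$ has the Haar system \eqref{eq-haarS}. The remaining analysis is contained in the following estimate.

\begin{lemma}\label{lem-estimate}
For each compact $K\subset G$ there is a constant $c_K$ such that
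\[
\|f\|_{\cs(S,\cS)}\le c_K\sup_x\|\check f(x)\|_{B(x)}
\]
whenever $f\in\Gamma_c(S,\cS)$ and $\check f$ vanishes off $K$.
\end{lemma}

\begin{proof}
For $a\in\Gamma_c(H,\AA)$ and $g\in\Gamma_c(S,\cS)$ define $a\cdot g\in\Gamma_c(S,\cS)$ by $(a\cdot g)^\vee(x)=a(r(x))\check g(x)$. Define $\psi\cdot g$ in the same way for $\psi\in C_b(\go)$. Then $k^**(a\cdot g)=(a^*\cdot k)^**g$, and similarly for $\psi$. For $\phi\in C_c(G)$ we have $(\phi\otimes a)*_{\tilde\lambda}g=a\cdot(\phi g)$. So (F1), applied to $\tilde H$, shows that the sections $a\cdot g$ have dense span in the inductive limit topology. If $L$ is a faithful nondegenerate separable representation of $\cs(S,\cS)$, it follows that the operators $L(g)\xi\mapsto L(a\cdot g)\xi$ are well defined and satisfy the hypotheses of (F2). Therefore
\begin{equation}\label{eq-mult}
\|a\cdot g\|_{\cs(S,\cS)}\le\|a\|_{\cs(H,\AA)}\|g\|_{\cs(S,\cS)}.
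\end{equation}

Let $\mathcal M$ be the space of compactly supported continuous sections of the pull-back of $\cS$ to $\set{(x,(h,y))\in G\times S:r(x)=r(y)}$. We view $F\in\mathcal M$ as a family $F(x,y)\in B_c(y)$, and define $\langle F,F'\rangle\in\Gamma_c(S,\cS)$ by
\[
\langle F,F'\rangle^\vee(z)=\int_G\int_GF(x,y\inv)^*F'(x,y\inv z)\,d\lambda_G^{s(y)}(x)\,d\lambda_G^{r(z)}(y).
\]
On elementary tensors $(\phi\otimes k)(x,y)=\phi(x)\check k(y)$ this gives
\[
\langle\phi\otimes k,\phi'\otimes k'\rangle=k^**(\lambda_G(\bar\phi\phi')\cdot k'),\quad\text{where }\lambda_G(\phi)(u)=\int\phi\,d\lambda_G^u.
\]
If $F=\sum_i\phi_i\otimes k_i$, then the matrix $(\lambda_G(\bar\phi_i\phi_j))$ has a positive square root $(\psi_{ij})$ over $C_c(\go)$, and $\langle F,F\rangle=\sum_il_i^**l_i$ with $l_i=\sum_j\psi_{ij}\cdot k_j$. By density, $\langle F,F\rangle\ge0$ in $\cs(S,\cS)$ for every $F\in\mathcal M$.

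Now let $f$ be as in the statement and let $g\in\Gamma_c(S,\cS)$. Put
\[
F(x,y)=\check f(x)\check g(x\inv y),\qquad k=f*g,\qquad a=(f^**f)|_H,
\]
where $H$ is identified with $\set{(h,\rho(h)):h\in H}\subset S$. Choose $\phi\in C_c(G)$ equal to $1$ on $K$, and put $\psi=\lambda_G(|\phi|^2)$. Then
\[
\langle\phi\otimes k,F\rangle=k^**k,\qquad
\langle\phi\otimes k,\phi\otimes k\rangle=k^**(\psi\cdot k)\le\|\psi\|_\infty\,k^**k.
\]
In the integral for $\langle F,F\rangle$, substitute $x=y\inv t$, interchange the integrals, and replace $y$ by $ty$. The result is
\[
\int_G\check g(t\inv)^*\Bigl(\int_G\check f(y\inv)^*\check f(y\inv)\,d\lambda_G^{s(t)}(y)\Bigr)\check g(t\inv z)\,d\lambda_G^{r(z)}(t).
\]
The inner integral is $a(s(t))$, so $\langle F,F\rangle=g^**(a\cdot g)$. Compose the form with a state that attains the norm of $k^**k$. The Cauchy--Schwarz inequality and \eqref{eq-mult} give
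\[
\|k\|^4\le\|\psi\|_\infty\|k\|^2\,\|a\|\,\|g\|^2.
\]
As $g$ is arbitrary, $\|f\|^2\le\|\psi\|_\infty\|a\|$. Finally,
\[
\|a\|=\sup_u\|a(u)\|\le\sup_u\lambda_G^u(K\inv)\,\sup_x\|\check f(x)\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a) By \eqref{eq-check}, $f\mapsto\check f$ is a $*$-homomorphism of $\Gamma_c(S,\cS)$ into $\Gamma_c(G,\BB)$. It is continuous and has dense range for the inductive limit topologies. By (F2) it extends to a homomorphism $\cs(S,\cS)\to\cs(G,\BB)$. By Lemma~\ref{lem-estimate}, the map $\check f\mapsto f$ extends to a $*$-homomorphism $\Gamma_c(G,\BB)\to\cs(S,\cS)$ that is continuous for the inductive limit topology. By (F2) this extends to $\cs(G,\BB)$. The two extensions are mutually inverse, so
\begin{equation}\label{eq-bm}
\cs(S,\cS)\cong\cs(G,\BB).
\end{equation}
Proposition~\ref{prop-bundle} and Lemma~\ref{lem-twist} identify $\BB$ with the Fell bundle of a twisted action $(\alpha,w)$ on $\cs(H,\AA)$.

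(b) Write $D=\cs(H,\AA)$ and $D_r=C_r^*(H,\AA)$. For $a\in D$ we have $\|a\|_r=\sup_u\|a(u)\|_r$. So the fibre of $D_r$ at $u$ is the quotient of $E(u)$ defined by the seminorm
\[
\|a(u)\|'=\limsup_{u'\to u}\|a(u')\|_r,
\]
where the value $u'=u$ is allowed. (We do not need this to equal $\|a(u)\|_r$.) By \eqref{eq-red}, $\|bb^*\|_r=\|b^*b\|_r$ for $b\in B(x)$. Taking $b=v_xc$ with $c\in E(s(x))$, in the notation of Lemma~\ref{lem-twist}, we see that $\alpha_x$ preserves $\|\cdot\|_r$.

Given $a\in D$ and $x\in G$, choose $a_1\in D$ with $a_1(r(x))=\alpha_x(a(s(x)))$. By upper semicontinuity, $\|a_1(r(y))-\alpha_y(a(s(y)))\|\to0$ as $y\to x$. Since $r$ and $s$ are continuous and open,
\[
\|a_1(r(x))\|'=\limsup_{y\to x}\|a_1(r(y))\|_r=\limsup_{y\to x}\|a(s(y))\|_r=\|a(s(x))\|'.
\]
Thus $\alpha_x$ preserves $\|\cdot\|'$, and $(\alpha,w)$ descends to $D_r$. Continuity is inherited, because it can be tested on sections coming from $D$.

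Let $\mathsf L$ be the Hilbert $D$-module of the regular representation of $\cs(G,\BB)$. Its inner product is $\langle\check f,\check g\rangle=(f^**g)|_H$. The algebra $D_r\rtimes_{\alpha,w,r}G$ is the image of $\cs(G,\BB)$ acting on $\mathsf L\otimes_DD_r$. Since $D_r$ acts faithfully on $L^2(\lambda)$, we may use $\mathsf L\otimes_DL^2(\lambda)$ instead. Put $f\cdot a=(a^*\cdot f^*)^*$, so that $(f\cdot a)^\vee(x)=\check f(x)a(s(x))$. Then
\[
\bigl((f\cdot a)^**(g\cdot b)\bigr)|_H=a^**_\lambda(f^**g)|_H*_\lambda b.
\]
Restricting further to $\ho$ shows that $\check f\otimes a\mapsto f\cdot a$ is an isometry of $\mathsf L\otimes_DL^2(\lambda)$ into $L^2(\lambda_S)$. Its range is dense by the first paragraph of the proof of Lemma~\ref{lem-estimate}, and it intertwines the left actions. So \eqref{eq-bm} descends to the reduced algebras.

(c) The case of a free group is part of Lemma~\ref{lem-twist}. If $H$ has an invariant Haar system, then by Corollary~\ref{cor-haar} we may assume that it is $\lambda$. Then $\tilde\mu=\tilde\lambda$, and we can take $V$ to be the identity in the proof of Proposition~\ref{prop-bundle}. This gives $\alpha=\beta$ and $w=1$, which is the action used in \cite{hkqw}.
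\end{proof}

\section{The Twist Is Necessary}\label{sec:example}

In this section $\AA$ is the trivial line bundle.

\begin{thm}\label{thm-example}
There are groupoids $G$ and $H$ with Haar systems, with $H$ compact and principal, and an action of $G$ on $H$ by isomorphisms with the following property. For every Haar system on $H$, the algebra $\cs(H)$, with the $C_0(\go)$-structure given by the moment map, admits no action of $G$.
\end{thm}

In the example, an action on $\cs(H)$ would give a projective representation of an isotropy group of $G$ with an almost invariant line. The topology of $\go$ will determine the restrictions of this representation to finitely many compact subgroups, and a computation will show that these restrictions leave no room for such a line.

\subsection{Representations and Hilbert Bundles}
Let $C=\F_2^{\mathbb N}$, and let it act freely on
\[
\Omega=\prod_{i\ge1}\mathbb S^{6\cdot2^i}
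\]
by the antipodal maps of the spheres. Infinite products of projective spaces were used to construct nontrivial fields of Hilbert spaces by Dixmier and Douady \cite{dd}, and the use of an action of this type goes back to Dranishnikov \cite{dra}.

\begin{lemma}\label{lem-top}
Let $\sigma$ and $\kappa$ be continuous unitary representations of $C$, and suppose that every character has multiplicity at most $6$ in $\kappa$. Suppose that $V_\omega:\HH_\sigma\to\HH_\kappa$, $\omega\in\Omega$, is a strongly continuous family of unitaries with $V_{\omega k}=\kappa_k\inv V_\omega\sigma_k$ for $k\in C$. Then $\sigma$ and $\kappa$ are equivalent.
\end{lemma}

\begin{proof}
Let $m_\chi$ be the multiplicity of $\chi$ in $\kappa$. It suffices to show that its multiplicity in $\sigma$ is at most $m_\chi$, for then the same argument applies to the family $V_\omega^*$. After multiplying both representations by $\chi$, we may assume that $\chi=1$. Suppose that $M$ is a space of $\sigma$-fixed vectors of dimension $m_1+1$.

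Let $q_n$ be the projection of $\HH_\kappa$ onto the sum of the isotypic subspaces of the characters that depend only on the first $n$ coordinates. These projections have finite rank and tend strongly to $1$. By compactness there is an $n$ such that $q_nV_\omega$ is injective on $M$ for all $\omega$. Fix the coordinates of $\omega$ beyond the $n$th. The maps $q_nV_\omega|_M$ then embed a trivial bundle of complex rank $m_1+1$ into the vector bundle $\mathcal V$ over $\prod_{i\le n}\mathbb{RP}^{6\cdot2^i}$ associated with the representation of $\F_2^n$ on $q_n\HH_\kappa$. If $\mathcal V$ has complex rank $m_1+l$, it follows that $l\ge1$ and that the Stiefel--Whitney class of $\mathcal V$ in degree $2l$ vanishes.

The mod $2$ cohomology of the base is $\F_2[t_1,\dots,t_n]/(t_i^{6\cdot2^i+1}:i\le n)$. Index the characters of $\F_2^n$ by subsets $I$ of $\{1,\dots,n\}$. By the Whitney formula, the class in question is
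\[
\prod_{I\ne\emptyset}\Bigl(\sum_{i\in I}t_i\Bigr)^{2m_I}.
\]
For the lexicographic order with $t_n>\dots>t_1$, the leading monomial of this polynomial is $\prod_It_{\max I}^{2m_I}$. In it $t_i$ has exponent at most $12\cdot2^{i-1}=6\cdot2^i$. So the class is nonzero, a contradiction.
\end{proof}

\subsection{Compact Subgroups of Neretin's Group}
Regard $C$ also as the boundary of the rooted binary tree, and let $W$ be the compact automorphism group of that tree. Neretin's group $N$ consists of the homeomorphisms of $C$ of the form $p_iz\mapsto q_ig_i(z)$, where $g_i\in W$ and where $(p_i)$ and $(q_i)$ are finite lists of binary words whose cylinders partition $C$. It is a second countable locally compact group in which $W$ is open (see \cite[\S6]{cdm}), and it acts continuously on $C$.

Let $a,b,c,d$ be the four words of length two, and put
\[
\PP_4=\{a,b,c,d\},\quad\PP_5=\{a0,a1,b,c,d\},\quad\PP_6=\{a0,a1,b0,b1,c,d\}.
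\]
For $n=4,5,6$, let $K_n\cong C^n$ be the group of maps $pz\mapsto p(z+k_p)$, with one $k_p\in C$ for each $p\in\PP_n$. Let the symmetric group $\Sigma_n$ of $\PP_n$ act by $pz\mapsto\tau(p)z$. It normalizes $K_n$, and $L_n=K_n\Sigma_n$ is a compact subgroup of $N$. Put $Q=L_4\cup L_5\cup L_6$.

By a \emph{test group} we mean one of the following finitely many groups:
\begin{enumerate}[(i)]
\item $K_4\cap K_5$ and $K_5\cap K_6$, which have $5$ and $6$ orbits on $C$, respectively;
\item $K_n^J$ and $K_n^JJ$, where $J\subset\Sigma_n$ is generated by $j\in\{0,1,2\}$ disjoint transpositions and $K_n^J$ is the centralizer of $J$ in $K_n$. These have $n$ and $n-j$ orbits, respectively.
\end{enumerate}
Each test group is infinite, compact, metrizable, and of exponent two, so by duality it is isomorphic to $C$. We fix such an isomorphism and use it to let the group act on $\Omega$.

\begin{lemma}\label{lem-angle}
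Suppose that $\sigma:Q\to U(\HH)$ restricts to a representation of each $L_n$. Suppose that for every test group $K$, the dimension of the fixed space $\HH^K$ is the number of $K$-orbits in $C$. Then the projections $e_n$ onto $\HH^{L_n}$ have rank one, and $\|e_4-e_5\|>1/8$.
\end{lemma}

\begin{proof}
The space $F_n=\HH^{K_n}$ has dimension $n$ and is $\Sigma_n$-invariant. Comparing dimensions gives $\HH^{K_4\cap K_5}=F_5$ and $\HH^{K_5\cap K_6}=F_6$. Hence $F_4\subset F_5\subset F_6$. Likewise $\HH^{K_n^J}=F_n$, so the $J$-fixed subspace of $F_n$ has dimension $n-j$.

Thus each transposition acts on $F_n$ as a reflection. Disjoint transpositions act as distinct commuting reflections, so their $(-1)$-eigenlines are orthogonal. Two transpositions with one letter in common also act differently, since otherwise the kernel would contain the alternating group, and with it a product of two disjoint transpositions. Their product has order three, so unit vectors in their $(-1)$-eigenlines have inner product of modulus $1/2$. After scaling, the $(-1)$-eigenvectors of the Coxeter generators therefore have the Gram matrix of the simple roots of type $A_{n-1}$. Consequently $F_n$ is unitarily equivalent to the permutation representation $\C^{\PP_n}$. We fix such coordinates on each $F_n$. Then $\HH^{L_n}$ is the line of constant vectors.

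Let $\eta\in F_4$ have coordinates $(1,-1,0,0)$, so that $e_4\eta=0$ and $\|\eta\|^2=2$. If $\tau$ is a transposition in $\Sigma_n$, then $\|\sigma_\tau\eta-\eta\|/\sqrt2$ is the distance between the two $F_n$-coordinates of $\eta$ that $\tau$ exchanges.

The vector $\eta$ is fixed by $(a0\;a1)$ and $(b0\;b1)$, which lie in $K_4$. It is negated by $(a\;b)=(a0\;b0)(a1\;b1)$. So its coordinates in $F_6$ are $(\zeta,\zeta,-\zeta,-\zeta,0,0)$, with $|\zeta|=1/\sqrt2$. Since $\eta$ is also fixed by $(c\;d)$, its coordinates in $F_5$ have the form
\[
(z+p,\;z+p,\;z+q,\;z,\;z).
\]
The transposition $(a0\;c)\in\Sigma_5\cap\Sigma_6$ gives $|p|=1/\sqrt2$, and $(b\;c)\in\Sigma_4\cap\Sigma_5$ gives $|q|=1$. The vectors $\eta$ and $(p,p,q,0,0)$ therefore have the same norm, and they differ by a constant vector. Hence their projections onto the constants have the same norm, and
\[
\|e_5\eta\|=\frac{|2p+q|}{\sqrt5}\ge\frac{\sqrt2-1}{\sqrt5}.
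\]
So $\|e_4-e_5\|\ge(\sqrt2-1)/\sqrt{10}>1/8$.
\end{proof}

\subsection{The Groupoids}
For each test group $K$ take a copy $\Omega_K$ of the $K$-space $\Omega$, and put
\[
P=\bigsqcup_K\Omega_K\times_KN,\qquad Y=P/N=\bigsqcup_K\Omega_K/K.
\]
Then $P$ is a free and proper right $N$-space, it contains $\Omega_K$ as a compact $K$-invariant subset, and $Y$ is compact. Write $\dot p$ for the image of $p$ in $Y$. The quotient $G_0=(P\times P)/N$ is a groupoid over $Y$ with $[p,q][q,q']=[p,q']$. It is equivalent to $N$, so it has a Haar system \cite{wil}. Let
\[
G=G_0\times[0,1],\qquad\go=Y\times[0,1],
\]
where $[0,1]$ consists of units.

Let $Z$ be the cone obtained from $C\times[0,1]$ by collapsing $C\times\{0\}$ to a point. The group $N$ acts on $Z$ through the first coordinate, and the projection $Z\to[0,1]$ is open. Put
\[
X=P\times_NZ=\bigsqcup_K\Omega_K\times_KZ.
\]
This is a compact metrizable space, and $\pi[p,(z,t)]=(\dot p,t)$ is a continuous open surjection onto $\go$. The groupoid $G$ acts on $X$ by $([p,q],t)\cdot[q,(z,t)]=[p,(z,t)]$. Let $H$ be the equivalence relation
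\[
H=\set{(\xi,\xi')\in X\times X:\pi(\xi)=\pi(\xi')}.
\]
The diagonal action of $G$ on $H$ is an action by isomorphisms.

For each $K$ choose a $K$-invariant probability measure $m_K$ on $C$ that gives every orbit positive mass. Let $\kappa^K$ be the representation $\kappa^K_kf=f\circ k\inv$ of $K$ on $L^2(C,m_K)$. Each orbit contributes a multiplicity-free summand containing the trivial character. So all multiplicities in $\kappa^K$ are at most $6$, and that of the trivial character is the number of orbits.

For $\omega\in\Omega_K$ and $u=(\dot\omega,t)$, let $m^u$ be the image of $m_K$ under $z\mapsto[\omega,(z,t)]$. These measures are well defined, depend continuously on $u$, and have support $\pi\inv(u)$. Hence $\lambda^\xi=\delta_\xi\times m^{\pi(\xi)}$ is a Haar system on $H$.

\begin{proof}[Proof of Theorem~\ref{thm-example}]
By Corollary~\ref{cor-haar} it is enough to treat this Haar system. By (F4), the fibres of $\cs(H)$ are the algebras of compact operators $E(u)=\KK(L^2(m^u))$. The constant function $1$ on $H$ defines a section $e$, where $e(u)$ is the projection onto the constant functions. For $u\in Y\times\{0\}$ we have $E(u)=\C$ and $e(u)=1$.

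Suppose that $\alpha$ is an action of $G$ on $\cs(H)$. Fix $p_0\in P$ and put $\epsilon=1/32$. The function $x\mapsto\|\alpha_x(e(s(x)))-e(r(x))\|$ is upper semicontinuous and vanishes on $G_0\times\{0\}$. By compactness, there is a $t>0$ such that
\begin{equation}\label{eq-almost}
\|\alpha_{([p,p_0],t)}(e(\dot p_0,t))-e(\dot p,t)\|<\epsilon\quad\text{for all }p\in p_0Q\cup\bigcup_K\Omega_K.
\end{equation}
We fix this $t$ and drop it from the notation. Write $E(\dot p_0)=\KK(\HH)$ and $e_0=e(\dot p_0)$. Then $\gamma_g=\alpha_{[p_0g,p_0]}$ is a continuous action of $N$ on $\KK(\HH)$, and $\|\gamma_g(e_0)-e_0\|<\epsilon$ for $g\in Q$.

We first implement $\gamma$ by unitaries on $Q$. The average of $\gamma_g(e_0)$ over $L_n$ is within $\epsilon$ of $e_0$. So its spectral projection $e_n$ for $[1/2,1]$ is $L_n$-invariant and satisfies
\begin{equation}\label{eq-close}
\|e_n-e_0\|\le2\epsilon.
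\end{equation}
In particular $e_n$ has rank one. Let $\xi_n$ be a unit vector in its range. For $g\in L_n$ the formula $\sigma_gT\xi_n=\gamma_g(T)\xi_n$, $T\in\KK(\HH)$, defines the unique unitary that implements $\gamma_g$ and fixes $\xi_n$. This is a continuous representation of $L_n$. If $g\in L_n\cap L_{n'}$, then $\xi_{n'}$ is also an eigenvector of this unitary. By \eqref{eq-close} it is not orthogonal to $\xi_n$, so its eigenvalue is $1$. The three representations therefore agree on overlaps and define a map $\sigma:Q\to U(\HH)$.

Next let $K\subset L_n$ be a test group. For $\omega\in\Omega_K$, composition with the homeomorphism $z\mapsto[\omega,(z,t)]$ is a unitary $R_\omega:L^2(m^{\dot\omega})\to L^2(C,m_K)$, and $R_{\omega k}=(\kappa^K_k)\inv R_\omega$. Define
\[
\theta_\omega=\Ad R_\omega\circ\alpha_{[\omega,p_0]}:\KK(\HH)\to\KK(L^2(C,m_K)).
\]
For $f\in C(H)$, the integral kernel of $R_\omega f(\dot\omega)R_\omega^*$ depends continuously on $\omega$ in the supremum norm. It follows from Section~\ref{sec:bb} and the continuity of $\alpha$ that $\omega\mapsto\theta_\omega(T)$ is norm continuous for every $T$. Since $[\omega k,p_0]=[\omega,p_0][p_0k,p_0]$, we have
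\begin{equation}\label{eq-equiv}
\theta_{\omega k}=\Ad(\kappa^K_k)\inv\circ\theta_\omega\circ\gamma_k\quad\text{for $k\in K$.}
\end{equation}

By \eqref{eq-almost} and \eqref{eq-close}, $\theta_\omega(e_n)$ is within $3\epsilon$ of the projection onto the constant function $\mathbf 1$. Thus $\theta_\omega(e_n)\mathbf 1\ne0$, and
\[
V_\omega T\xi_n=\frac{\theta_\omega(Te_n)\mathbf 1}{\|\theta_\omega(e_n)\mathbf 1\|}
\]
defines a strongly continuous family of unitaries $V_\omega:\HH\to L^2(C,m_K)$. Each $V_\omega$ is the unique unitary that implements $\theta_\omega$ and satisfies $(V_\omega\xi_n\mid\mathbf 1)>0$. This uniqueness and \eqref{eq-equiv} give $V_{\omega k}=(\kappa^K_k)\inv V_\omega\sigma_k$. By Lemma~\ref{lem-top}, $\sigma|_K$ is equivalent to $\kappa^K$. So $\dim\HH^K$ is the number of $K$-orbits in $C$.

Lemma~\ref{lem-angle} now shows that $\HH^{L_n}$ is a line, which must be the range of $e_n$, and that $\|e_4-e_5\|>1/8$. But \eqref{eq-close} gives $\|e_4-e_5\|\le4\epsilon=1/8$. This contradiction proves the theorem.
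\end{proof}

\begin{remark}
The example uses both the infinite dimension of $\go$ and a nonamenable isotropy group. We have not decided whether the twist in Theorem~\ref{thm-main} can always be removed when $G$ is a group, or when $G$ is amenable.
\end{remark}

\end{document}
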